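\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[left=25mm, top=35mm, bottom=35mm, right=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{Group algebras whose center has an ideal as its socle:\\ an elementary proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a finite group and $F$ a field of prime characteristic $p$. Brenner and K\"ulshammer showed that if the socle of the center of $FG$ is an ideal in $FG$, then $G$ is a central product of a $p$-group and $O^p(G)$ in which both factors inherit this property, and they determined the socle. We give a short, elementary and self-contained proof of their theorem.
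\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $F$ be a field of characteristic $p>0$, and write $ZFG$ for the center of the group algebra $FG$. An ideal of $ZFG$ need not be an ideal of $FG$. For the Jacobson radical of $ZFG$, the work of Clarke \cite{CLA69}, Koshitani \cite{KOS78} and K\"ulshammer \cite{KUL20} determines when it is one. The socle $\soc(ZFG)$ was treated by Brenner and K\"ulshammer, first in the setting of symmetric algebras \cite{BK1} and then for group algebras \cite{BK2} (see also \cite{BRE22}). We give a new proof of the main result of \cite{BK2}:

\begin{theoremintro}[{\cite[Corollary 3.5 and Theorem 4]{BK2}}]\label{theo:main}
Assume that $\soc(ZFG)$ is an ideal in $FG$. Then $G = P \rtimes H$, where $P$ is a Sylow $p$-subgroup and $H$ is an abelian $p'$-group. For every such decomposition, the following hold:
\begin{enumerate}[(i)]
\item $G$ is the central product of $C_P(H)$ and $O^p(G)$.
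\item $\soc(ZFC_P(H))$ is an ideal in $FC_P(H)$, and $\soc(ZFO^p(G))$ is an ideal in $FO^p(G)$.
\item $\soc(ZFG) = (Z(P)G')^+ \cdot FG$, where $X^+$ stands for the sum of the elements of $X \subseteq G$.
\end{enumerate}
\end{theoremintro}

The classification results in \cite{BRE23} start from this theorem, and we know of no earlier proof other than the original one. There, the decomposition $G = P \rtimes H$ is derived from results on the Reynolds ideal of a symmetric algebra. Part (i) is obtained from Thompson's theorem on critical subgroups, followed by a commutator calculation. Part (ii) rests on an explicit basis of $J(ZFG)$, an analysis of this basis in quotient groups, results of \cite{BK1} on quotients of symmetric algebras, and a reduction to $O_{p'}(G) = 1$ by means of block isomorphisms from \cite{KUL20}.
\bigskip

None of these tools is needed here. We read off $G = P \rtimes H$ from one permutation character. For (i), we show that the normal closure $N$ of $C_P(H)$ is already generated by the $N$-conjugates of $C_P(H)$, which in a $p$-group forces $N = C_P(H)$. For (ii), we multiply by the sum over a transversal and check directly that this embeds the socle belonging to either factor into $\soc(ZFG)$. Apart from elementary facts on groups and algebras, we use only the theorems of Maschke and Schur--Zassenhaus and the formula \eqref{eq:coprime} for coprime action. The field is never extended. Two auxiliary statements, Lemmas~\ref{lemma:criterion} and~\ref{lemma:elements}, are in substance due to \cite{BK2}; we prove them from scratch.
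\bigskip

After fixing notation in Section~\ref{sec:notation}, we establish four lemmas in Section~\ref{sec:general} and deduce Theorem~\ref{theo:main} in Section~\ref{sec:decomp}. Section~\ref{sec:pgroups} is a supplement which plays no part in this proof. It contains a short derivation of the classification of $p$-groups in \cite{BK2}.

\section{Notation}\label{sec:notation}

Throughout, $F$ is an arbitrary field of characteristic $p>0$ and $G$ is a finite group. We use the convention $[a,b] = aba^{-1}b^{-1}$. The largest normal $p$-subgroup of $G$ is $O_p(G)$, and the smallest normal subgroup of $p$-power index is $O^p(G)$. The notation $G = A * B$ for a central product means that $G = AB$ and $[A,B]=1$. If a $p'$-subgroup $H$ of $G$ normalizes a $p$-subgroup $X$, then
\begin{equation}\label{eq:coprime}
X = C_X(H)[X,H]
\end{equation}
(see \cite[Theorem 5.3.5]{GOR68}).
\bigskip

Since $ZFG$ is commutative and finite-dimensional, its radical $J(ZFG)$ is the set of its nilpotent elements, and its socle is
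\[
S(G) \coloneqq \soc(ZFG) = \{x \in ZFG \colon x \cdot J(ZFG) = 0\}.
\]
We write $S(G) \trianglelefteq FG$ if this space is an ideal in $FG$.
\bigskip

We say that $g \in G$ \emph{fixes} $x \in FG$ if $xg = x$, and that $g$ fixes a subset of $FG$ if it fixes each of its elements. The elements of $G$ fixing $x$ form a subgroup. A subgroup $U$ fixes $x$ precisely when the coefficients of $x$ are constant on each coset $gU$. For $U \trianglelefteq G$, this means $x \in U^+ \cdot FG$. In that case, $\nu_U \colon FG \to F[G/U]$ denotes the natural epimorphism, and $\nu_U(y) = 0$ is equivalent to $U^+ y = 0$.

\section{General properties}\label{sec:general}

We first express the condition $S(G) \trianglelefteq FG$ in terms of $G'$. We then construct elements of $S(G)$ to which this criterion can be applied. They come from a permutation character, from normal subgroups and from the factors of a central product.

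\subsection{A criterion}

The following observations correspond to \cite[Corollary 3.19 and Lemma 3.3]{BK2}.

\begin{lemma}\label{lemma:criterion}
\leavevmode
\begin{enumerate}[(i)]
\item Every $p$-element of $Z(G)$ fixes $S(G)$.
\item We have $S(G) \trianglelefteq FG$ if and only if $G'$ fixes $S(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $p$-element $d \in Z(G)$, the element $d-1$ is central and nilpotent. This gives (i).

Assume $S(G) \trianglelefteq FG$, and let $x \in S(G)$ and $a,b \in G$. Both $xa$ and $x$ are central, so $xab = bxa = xba$, that is, $x[a,b] = x$. Conversely, assume that $G'$ fixes $S(G)$. Each coset of $G'$ is a union of conjugacy classes, so $S(G) \cdot FG \subseteq (G')^+ \cdot FG \subseteq ZFG$. As $S(G) \cdot FG$ annihilates $J(ZFG)$, it is contained in $S(G)$.
\end{proof}

\subsection{Elements of the socle}

\begin{lemma}\label{lemma:sylow}
If $S(G) \trianglelefteq FG$, then $G = P \rtimes H$ with $P \in \Syl_p(G)$ and an abelian $p'$-group $H$.
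\end{lemma}

\begin{proof}
Let $P \in \Syl_p(G)$ and let $\chi \colon FG \to F$ be the trace function of the permutation module on the left cosets of $P$. The element
\[
s \coloneqq \sum_{g \in G} \chi(g^{-1})\, g
\]
is central. For $z \in J(ZFG)$, the coefficient of $g$ in $sz$ is $\chi(zg^{-1})$, which vanishes because $zg^{-1}$ is nilpotent. Hence $s \in S(G)$, and Lemma~\ref{lemma:criterion} gives $\chi(g) = \chi(1) = |G:P| \cdot 1_F \neq 0$ for all $g \in G'$. Thus every $g \in G'$ stabilizes a coset of $P$ and is therefore a $p$-element. So $G'$ is a normal $p$-subgroup and lies in $P$. It follows that $P$ is normal with abelian quotient, and the Schur--Zassenhaus theorem provides $H$.
\end{proof}

\begin{Remark}
The element $s$ is classical. Up to a nonzero scalar, it is the sum of the $p$-elements of $G$, which Tsushima \cite{TSU71} showed to annihilate $J(FG)$.
\end{Remark}

The next lemma is a variant of \cite[Lemma 3.18]{BK2}. Its proof is the orbit count familiar from the Brauer homomorphism.

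\begin{lemma}\label{lemma:elements}
Suppose that $P \in \Syl_p(G)$ is normal. Let $N$ and $U$ be normal subgroups of $G$ such that $N \subseteq P$ and $[N,G]\, C_P(N) \subseteq U$. Then $U^+ \in S(G)$.
\end{lemma}

\begin{proof}
Let $z \in J(ZFG)$ and let $N$ act on $G$ by conjugation. The coefficients of $z$ are constant on each orbit. Each orbit lies in a single coset of $U$, and the orbits outside $C_G(N)$ have length divisible by $p$. Hence $\nu_U(z) \in FL$ for $L \coloneqq C_G(N)U/U$. As a quotient of $C_G(N)/C_P(N)$, the group $L$ is a $p'$-group, so $FL$ is semisimple. Its central nilpotent element $\nu_U(z)$ must be zero. Thus $U^+ z = 0$.
\end{proof}

\subsection{Central products}

We now prove the part of \cite[Theorem 3.33]{BK2} that Theorem~\ref{theo:main} requires. The map $x \mapsto xT^+$ below is an explicit form of the passage through $A/(A \cap B) \cong G/B$ used there.

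\begin{lemma}\label{lemma:central}
Let $G = A * B$, where $D \coloneqq A \cap B$ is a $p$-group. If $S(G) \trianglelefteq FG$, then $S(A) \trianglelefteq FA$.
\end{lemma}

\begin{proof}
Let $T$ be a transversal for the central subgroup $D$ in $B$. Then
\begin{equation}\label{eq:direct}
FG = \bigoplus_{t \in T} FA \cdot t,
\end{equation}
so multiplication by $T^+$ is injective on $FA$. Let $x \in S(A)$. We claim that $y \coloneqq xT^+$ lies in $S(G)$.

By Lemma~\ref{lemma:criterion}\,(i), $D$ fixes $x$, so $y$ does not depend on the choice of $T$. Replacing $T$ by $bT$ or $Tb$ shows $by = y = yb$ for $b \in B$. Since $y$ also commutes with $A$, it is central in $FG$.

Let $z \in J(ZFG)$ and write $z = \sum_{t \in T} z_t t$ according to \eqref{eq:direct}. As $A$ commutes with $z$ and with $T$, each $z_t$ lies in $ZFA$. Put $w \coloneqq \sum_{t \in T} z_t$. Since $B$ fixes $y$, we have $yz = yw$. For large $n$, this yields
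\[
xw^n T^+ = yw^n = yz^n = 0,
\]
so $xw^n = 0$. The annihilator $I$ of $x$ in $ZFA$ contains $J(ZFA)$. Hence $ZFA/I$ is commutative and semisimple, and $w^n \in I$ implies $w \in I$. We obtain $yz = xwT^+ = 0$, which proves the claim.

For $a \in A'$, Lemma~\ref{lemma:criterion}\,(ii) now gives $xaT^+ = ya = y = xT^+$, so $xa = x$. By the same lemma, $S(A) \trianglelefteq FA$.
\end{proof}

\section{\texorpdfstring{Decomposition of $G$}{Decomposition of G}}\label{sec:decomp}

In this section, we assume $S(G) \trianglelefteq FG$. Using Lemma~\ref{lemma:sylow}, we fix any decomposition $G = P \rtimes H$ with $P \in \Syl_p(G)$ and $H$ abelian, and we set $C \coloneqq C_P(H)$. The main step is the following:

\begin{Proposition}\label{prop:normal}
The subgroup $C$ is normal in $G$.
\end{Proposition}

\begin{proof}
Let $N \subseteq P$ be the subgroup generated by the $G$-conjugates of $C$, and put $U \coloneqq N C_P(N)$. Lemma~\ref{lemma:elements} gives $U^+ \in S(G)$. By Lemma~\ref{lemma:criterion}, $G'$ fixes $U^+$, which means $G' \subseteq U$. With \eqref{eq:coprime}, we obtain $P = C[P,H] \subseteq U$ and hence
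\[
G = N\, C_P(N)\, H.
\]
The last two factors centralize $C$, so every $G$-conjugate of $C$ is an $N$-conjugate. If $C \neq N$, then $C$ lies in a maximal subgroup of the $p$-group $N$. This subgroup is normal in $N$ and therefore contains all conjugates of $C$, contrary to the definition of $N$. Thus $C = N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\leavevmode
\begin{enumerate}[(i)]
\item By Proposition~\ref{prop:normal}, $C_G(C)$ is normal in $G$. It contains $H$, so it has $p$-power index and contains $O^p(G)$. The normal subgroup $O^p(G)$ contains $H$ and hence $[P,H]$. Thus $G = C[P,H]H = C * O^p(G)$.
\item Since $C \cap O^p(G)$ is a $p$-group, Lemma~\ref{lemma:central} applies to both factors.
\item Put $U \coloneqq Z(P)G'$. Lemma~\ref{lemma:elements} with $N = P$ shows that the ideal $S(G)$ contains $U^+$ and hence $U^+ \cdot FG$. On the other hand, \eqref{eq:coprime} with $X = Z(P)$ gives $U = C_{Z(P)}(H)\, G'$, and $C_{Z(P)}(H)$ is a $p$-subgroup of $Z(G)$. By Lemma~\ref{lemma:criterion}, $U$ fixes $S(G)$, that is, $S(G) \subseteq U^+ \cdot FG$. \qedhere
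\end{enumerate}
\end{proof}

\section{Supplement: groups of prime power order}\label{sec:pgroups}

The possibilities for the factor $C_P(H)$ are described by \cite[Theorem 2]{BK2}. We recover this result, together with the sufficient condition in \cite[Theorem 3]{BK2}. For a $p$-group $P$, let $Y(P)$ be generated by the elements $fg^{-1}$, where $\{f,g\}$ runs through the conjugacy classes of length two of $P$. This is a characteristic subgroup of $P$ contained in $P'$, and it is trivial for odd $p$. The proof of (i) below uses the coefficient comparisons of \cite[Lemmas 3.24 and 4.10]{BK2}. The proof of (ii) extends the argument of \cite[Theorem 4.11]{BK2} from $p=2$ to all primes.

\begin{theorem}
\leavevmode
\begin{enumerate}[(i)]
\item If $G' \subseteq Y(P)Z(P)$ holds for $P \coloneqq O_p(G)$, then $S(G) \trianglelefteq FG$.
\item If $G$ is a $p$-group with $S(G) \trianglelefteq FG$, then $G' \subseteq Y(G)Z(G)$ and $G$ is metabelian.
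\end{enumerate}
\end{theorem}

\begin{proof}
\leavevmode
\begin{enumerate}[(i)]
\item Since $G' \subseteq P$, we have $G = P \rtimes H$ with an abelian $p'$-group $H$, and \eqref{eq:coprime} gives $P = C_P(H)Z(P)Y(P)$. As $Y(P)$ lies in the Frattini subgroup of $P$, it follows that $P = C_P(H)Z(P)$ and $G = C_G(H)Z(P)$.

Let $x = \sum_{g \in G} a_g g \in S(G)$. For $u \in Z(P)$, the element $z \coloneqq \sum_{h \in H} (hu^{-1}h^{-1} - 1)$ is central and nilpotent. The coefficient of $g \in C_G(H)$ in $xz = 0$ is $|H|(a_{gu} - a_g)$, because $ghuh^{-1}$ is conjugate to $gu$. Hence $Z(P)$ fixes $x$.

Now let $\{f,g\}$ be a class of length two of $P$, so that $p=2$. Multiplying it by an element of $Z(P)$ does not change $fg^{-1}$, so we may assume $f \in C_P(H)$. Then $\{f,g\}$ is a class of $G$. Its sum $f-g$ lies in the augmentation ideal of $FP$ and is thus nilpotent. This yields $xf = xg$. Hence $Y(P)$ fixes $x$ as well, and Lemma~\ref{lemma:criterion} applies.

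\item Put $W \coloneqq Y(G)Z(G)$ and suppose $G' \not\subseteq W$. Choose $M \trianglelefteq G$ with $W \subseteq M \subseteq G'W$ and $|G'W:M| = p$, and let $c \in G' \setminus M$. The derived subgroup of $\bar G \coloneqq G/M$ is $\langle \bar c \rangle$. It has order $p$ and is therefore central, so
\[
x \coloneqq M^+ (c-1)^{p-2} \in ZFG.
\]
The radical $J(ZFG)$ consists of the central elements of augmentation zero. It is spanned by the elements $d-1$ with $d \in Z(G)$, which annihilate $M^+$, and by the sums of the noncentral classes $K$. The image $\bar K$ of such a class lies in a coset of $\langle \bar c \rangle$. Hence $\nu_M(K^+) = (|K|/|\bar K|) \cdot \bar K^+$ vanishes unless $|K| = |\bar K| = p$. For $p=2$, this case is excluded by $Y(G) \subseteq M$. For odd $p$, it means that $\bar K$ is a full coset, so $(\bar c - 1)\bar K^+ = 0$. Thus $xK^+ = 0$ always holds, and $x \in S(G)$. But $x(c-1) = M^+(1 + c + \dots + c^{p-1}) \neq 0$, contradicting Lemma~\ref{lemma:criterion}.

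Finally, a maximal abelian normal subgroup $A$ of $G$ satisfies $C_G(A) = A$. Lemma~\ref{lemma:elements} with $N = U = A$ and Lemma~\ref{lemma:criterion} give $G' \subseteq A$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
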